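\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,amscd}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\qc}{\mathrm{qc}}
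\newcommand{\sExt}{\mathcal{E}\mathit{xt}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathsf{R}Hom}
\DeclareMathOperator{\Spec}{Spec}

\title{A short proof of the unified GAGA theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We give a short proof of Hall's GAGA theorem, which contains the
  complex analytic, rigid analytic, and formal GAGA theorems for proper
  schemes. The finiteness theorem on which Hall's argument rests is
  replaced by a Koszul complex and Hilbert's basis theorem. The proof
  does not use projective space, Chow's Lemma, or the theory of perfect
  complexes.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a proper scheme over a noetherian ring $R$, and let
\[
  c\colon \cX \to X
\]
be a morphism from an analytic or formal space. A GAGA theorem for $c$
says that $c^*$ is an equivalence on coherent sheaves and preserves
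their cohomology. There are two classical sources of such theorems.

\subsection{Analytification}
For $R=\mathbf{C}$ and $\cX=X_{\mathrm{an}}$, the theorem is due to
Serre in the projective case \cite{Ser56} and to Grothendieck in general
\cite[XII.4.4]{SGA1}. For an affinoid algebra $R$ and
$\cX=X_{\mathrm{rig}}$, it is due to K\"opf \cite{Kop74}.

\subsection{Formal completion}
If $R$ is $I$-adically complete and $\cX$ is the $I$-adic completion of
$X$, the theorem amounts to Grothendieck's comparison and existence
theorems \cite[\S\S4--5]{EGA}.

\subsection{Unification}
The classical proofs start with a computation on projective space and
reach proper schemes through Chow's Lemma. Hall found one statement that
implies all of these results \cite[Thm.~A]{Hal23}. We prove it in the
following slightly stronger form.

\begin{maintheorem}\label{T:A}
  Let $X$ be a separated scheme of finite type over a noetherian ring
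  $R$. Let $c\colon \cX\to X$ be a morphism of locally ringed
  $G$-spaces, and let $\cX_0$ be the set of points of $\cX$ lying over
  closed points of $X$. Suppose that
  \begin{enumerate}
  \item\label{A:coh} $\cO_{\cX}$ is coherent;
  \item\label{A:fin} the $R$-module $\rH^i(\cX,\cF)$ is finitely
    generated for each $i$ and each $\cF\in\Coh(\cX)$;
  \item\label{A:bij} each closed point of $X$ has exactly one preimage;
  \item\label{A:supp} a coherent sheaf on $\cX$ whose stalks vanish on
    $\cX_0$ is zero; and
  \item\label{A:flat} for $x\in\cX_0$ and $s=c(x)$, the ring
    $\cO_{\cX,x}$ is flat over $\cO_{X,s}$ and the map
    $\kappa(s)\to\kappa(s)\otimes_{\cO_{X,s}}\cO_{\cX,x}$ is bijective.
  \end{enumerate}
  Then $c^*$ is exact on quasi-coherent sheaves and induces an
  equivalence $\D^+_{\Coh}(X)\simeq\D^+_{\Coh}(\cX)$. In particular,
  \[
    c^*\colon\Coh(X)\to\Coh(\cX)
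  \]
  is an exact equivalence, and $\rH^i(X,F)\to\rH^i(\cX,c^*F)$ is
  bijective for all $i$ and all $F\in\Coh(X)$.
\end{maintheorem}

\begin{remark}
  Hall's statement is the case where $X$ is proper and
  $\bigoplus_i\rH^i(\cX,\cF)$ is finitely generated. The hypotheses are
  verified in the classical situations in \cite[\S9]{Hal23}, where
  \eqref{A:fin} comes from the finiteness theorems of Cartan--Serre,
  Kiehl, and Grothendieck. The definition of a locally ringed $G$-space
  is discussed in Appendix \ref{S:G}, which is not needed when $\cX$ is
  a topological space.
\end{remark}

We keep Hall's strategy: construct a right adjoint to $c^*$, show that
it preserves coherence, and check at closed points that it is inverse to
$c^*$. The difficulty lies in the second step. For this, Hall invokes a
theorem of Ben-Zvi, Nadler, and Preygel \cite[Prop.~3.0.9]{BZNP17}, or
its counterpart in the Stacks Project \cite[Tag 0CTT]{Stacks}, which
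goes through a derived form of Chow's Lemma. Sanders has recently proved
a theorem of the same kind using Chow's Lemma, Beilinson's resolution of
the diagonal, and tensor triangular geometry \cite{San26}. Neeman
obtains the adjoint from a representability theorem for approximable
triangulated categories, after which complex GAGA takes two pages
\cite[App.~A]{Nee18}. Clausen and Scholze take a different route to
GAGA, through condensed mathematics \cite{CS26}.

Our main observation is that the second step becomes elementary when a
complex is tested by taking $\Ext$ from coherent sheaves.

\begin{maintheorem}\label{T:B}
  Let $X$ be a separated scheme of finite type over a noetherian ring
  $R$. Let $M$ be a bounded below complex of quasi-coherent sheaves on
  $X$. If the $R$-module $\Ext^i_X(G,M)$ is finitely generated for each
  $i$ and each $G\in\Coh(X)$, then $M$ has coherent cohomology sheaves.
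\end{maintheorem}

This is a variant of the finiteness theorems just cited, but its proof
takes half a page (\S\ref{S:finiteness}). By induction on $i$, the
hypothesis passes from $X$ over $R$ to $X\times\mathbf{A}^n$ over
$R[t_1,\dots,t_n]$. An affine open $U\subseteq X$ embeds in some
$X\times\mathbf{A}^n$ as a \emph{closed} subscheme, and $\Ext$ from its
structure sheaf computes the cohomology of $M$ on $U$. The ingredients
are old. The graph of $U$ appears in the proofs of Chow's Lemma and its
derived form, the induction is a ``way-out'' argument
\cite[\S I.7]{Har66}, and the final computation is the fundamental local
isomorphism \cite[\S III.7]{Har66}. We are not aware that they have been
combined in this way before.

Using $\Ext$ also shortens the last step (\S\ref{S:proof}). Hall tensors
with a perfect approximation \cite{LN07} of a residue field and applies
a projection formula, whose compatibilities are established in
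\cite[App.~A]{Hal23}. We map out of the residue field instead, so the
adjunction itself suffices. Only the counit has to be examined, and all
complexes are bounded below.

We do not treat the Lefschetz theorems of \cite{Hal23}, nor its GAGA
theorems for algebraic spaces and non-noetherian bases; see, however,
Remark \ref{R:non-noetherian}.

\section{Proof of Theorem \ref{T:A}}\label{S:proof}
We write $\D^+$ for the bounded below derived category of sheaves of
modules. The subscripts $\qc$ and $\Coh$ indicate quasi-coherent and
coherent cohomology sheaves, and $\Ext^i(M,N)=\Hom_{\D^+}(M,N[i])$. We
use two standard facts about a noetherian scheme $X$. The inclusion
$\QCoh(X)\subseteq\Mod(X)$ has a right adjoint $Q_X$
\cite[Tag 077P]{Stacks}, and the functor
$\D^+(\QCoh(X))\to\D^+_{\qc}(X)$ is an equivalence
\cite[II.7.19]{Har66}. We always represent objects of $\D^+_{\qc}(X)$ by
complexes of quasi-coherent sheaves.

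Let $\cG\in\Coh(\cX)$ and $\cN\in\D^+_{\Coh}(\cX)$. By \eqref{A:coh},
$\cG$ locally has partial resolutions of any given length by finite free
modules. Hence the sheaves $\sExt^q(\cG,\cN)$ are coherent, with stalks
$\Ext^q_{\cO_{\cX,x}}(\cG_x,\cN_x)$. They vanish for $q\ll0$, so the
local-to-global spectral sequence
\begin{equation}\label{E:ss}
  \rH^p(\cX,\sExt^q(\cG,\cN))\Longrightarrow\Ext^{p+q}_{\cX}(\cG,\cN)
\end{equation}
has finitely many nonzero terms in each total degree. By \eqref{A:fin},
each $\Ext^i_{\cX}(\cG,\cN)$ is therefore a finitely generated
$R$-module.

For $x\in\cX_0$ we use the notation
\[
  s=c(x),\qquad A=\cO_{X,s},\qquad B=\cO_{\cX,x},\qquad k=\kappa(s).
\]
By \eqref{A:coh} and \eqref{A:flat}, $B$ is a coherent local ring,
faithfully flat over $A$, with residue field $k$ and finitely generated
maximal ideal $\fm_AB$. Let $\fm_s\subseteq\cO_X$ be the ideal of $s$,
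and put $k_s=\cO_X/\fm_s$. A coherent sheaf on $\cX$ that is killed by
$\fm_s$ has no higher cohomology, and its global sections are its stalk
at $x$. For a topological space this is clear, because the sheaf is
supported on the closed set $c^{-1}(s)=\{x\}$. For a $G$-space it is
Lemma \ref{L:skyscraper}. Thus \eqref{E:ss} degenerates when
$\cG=c^*k_s$, and taking stalks gives an isomorphism
\begin{equation}\label{E:stalk}
  \Ext^i_{\cX}(c^*k_s,\cN)\xrightarrow{\ \sim\ }\Ext^i_B(k,\cN_x).
\end{equation}
For the same reason, $\Ext^i_X(k_s,M)\simeq\Ext^i_A(k,M_s)$ for
$M\in\D^+_{\Coh}(X)$.

\begin{proof}[Proof of Theorem \ref{T:A}]
  \emph{Step 1: the adjoint.} By \eqref{A:coh}, $c^*$ preserves
  coherence. If $F\subseteq G$ are coherent sheaves on $X$, then the
  kernel of $c^*F\to c^*G$ is coherent. Its stalks on $\cX_0$ vanish by
  \eqref{A:flat}, so it is zero by \eqref{A:supp}. Every inclusion of
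  quasi-coherent sheaves is a filtered colimit of inclusions of coherent
  ones, so $c^*\colon\QCoh(X)\to\Mod(\cX)$ is exact. Its right adjoint
  $c_{\qc,*}=Q_Xc_*$ therefore preserves injectives, and injective
  resolutions give an adjoint pair
  \[
    c^*\colon\D^+_{\qc}(X)\rightleftarrows\D^+(\cX)\colon\R c_{\qc,*}.
  \]
  Denote its unit by $\eta$ and its counit by $\epsilon$.

  \emph{Step 2: coherence.} Let $\cN\in\D^+_{\Coh}(\cX)$ and put
  $M=\R c_{\qc,*}\cN$. For $G\in\Coh(X)$, the $R$-module
  \[
    \Ext^i_X(G,M)\simeq\Ext^i_{\cX}(c^*G,\cN)
  \]
  is finitely generated, as we saw above. By Theorem \ref{T:B},
  $M\in\D^+_{\Coh}(X)$.

  \emph{Step 3: the counit.} The cone $\cC$ of
  $\epsilon_{\cN}\colon c^*M\to\cN$ now lies in $\D^+_{\Coh}(\cX)$. Fix
  $x\in\cX_0$. Taking stalks gives a commutative diagram
  \[
    \begin{CD}
      \Ext^i_X(k_s,M) @>{c^*}>> \Ext^i_{\cX}(c^*k_s,c^*M)
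        @>{\epsilon}>> \Ext^i_{\cX}(c^*k_s,\cN)\\
      @VVV @VVV @VVV\\
      \Ext^i_A(k,M_s) @>{\alpha}>> \Ext^i_B(k,M_s\otimes_AB)
        @>{\beta}>> \Ext^i_B(k,\cN_x).
    \end{CD}
  \]
  The vertical maps are bijective by \eqref{E:stalk} and its analogue on
  $X$. The top row composes to the adjunction isomorphism, so
  $\beta\alpha$ is bijective. Put $E=\Ext^i_A(k,M_s)$. Since $A$ is
  noetherian, $B$ is flat over $A$, and $k\otimes_AB=k$, flat base
  change identifies $\alpha$ with the map $E\to E\otimes_AB$. This is
  bijective because $E$ is a $k$-vector space. Hence $\beta$ is
  bijective for all $i$, which means that $\RHom_B(k,\cC_x)\simeq0$.
  Lemma \ref{L:nakayama} below gives $\cC_x\simeq0$. By \eqref{A:supp},
  $\cC\simeq0$, so $\epsilon_{\cN}$ is an isomorphism.

  \emph{Step 4: the unit.} Let $N\in\D^+_{\Coh}(X)$. The identity
  $\epsilon_{c^*N}\circ c^*\eta_N=\mathrm{id}$ and Step 3 show that
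  $c^*\eta_N$ is an isomorphism. By \eqref{A:bij} and the faithful
  flatness of $A\to B$, the map $\eta_N$ is an isomorphism on stalks at
  all closed points of $X$. Every point of $X$ specializes to a closed
  point and the complexes are quasi-coherent, so $\eta_N$ is an
  isomorphism.

  Thus $c^*\colon\D^+_{\Coh}(X)\to\D^+_{\Coh}(\cX)$ is an equivalence.
  In particular, $c^*$ is fully faithful on $\Coh(X)$, and the
  comparison map
  \[
    \rH^i(X,F)=\Ext^i_X(\cO_X,F)\to
    \Ext^i_{\cX}(\cO_{\cX},c^*F)=\rH^i(\cX,c^*F)
  \]
  is bijective. Finally, each $\cF\in\Coh(\cX)$ is isomorphic to $c^*M$
  for some $M\in\D^+_{\Coh}(X)$, and then $\cF\simeq c^*\cH^0(M)$ by
  exactness.
\end{proof}

We used the following form of Nakayama's Lemma. Over noetherian rings it
is a familiar fact about depth (see \cite{FI03}), and the usual Koszul
argument needs only coherence.

\begin{lemma}\label{L:nakayama}
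  Let $B$ be a coherent local ring with maximal ideal $(f_1,\dots,f_r)$
  and residue field $k$. Let $C\in\D^+(B)$ have finitely presented
  cohomology modules. If $\RHom_B(k,C)\simeq0$, then $C\simeq0$.
\end{lemma}
\begin{proof}
  Let $K_j$ be the Koszul complex on $f_1,\dots,f_j$ and put
  $C_j=\RHom_B(K_j,C)$. Then $C_0=C$, and there are distinguished
  triangles
  \[
    C_j\to C_{j-1}\xrightarrow{f_j}C_{j-1}\to C_j[1].
  \]
  Since $B$ is coherent, all $K_j$ and $C_j$ have finitely presented
  cohomology modules. Those of the bounded complex $K_r$ are killed by
  $f_1,\dots,f_r$, so they are finite direct sums of copies of $k$.
  Hence $C_r\simeq0$. If $C_j\simeq0$, then $f_j$ acts surjectively on
  each $\rH^i(C_{j-1})$, so $C_{j-1}\simeq0$ by Nakayama's Lemma. By
  descending induction, $C_0\simeq0$.
\end{proof}

\section{A finiteness result}\label{S:finiteness}
It remains to prove Theorem \ref{T:B}.

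\begin{proof}[Proof of Theorem \ref{T:B}]
  Let $U=\Spec T$ be an affine open of $X$, and let $L=\Gamma(U,M)$, a
  complex of $T$-modules. We must show that each $\rH^i(L)$ is finitely
  generated. Choose a surjection of $R$-algebras
  \[
    S=R[t_1,\dots,t_n]\to T,\qquad t_j\mapsto a_j.
  \]
  Put $Y=X\times_{\Spec R}\Spec S$ and let $\pi\colon Y\to X$ be the
  projection, which is flat and affine.

  We claim that \emph{$\Ext^i_Y(F,\pi^*M)$ is a finitely generated
  $S$-module for each $i$ and each $F\in\Coh(Y)$.} First let $F=\pi^*G$
  with $G\in\Coh(X)$. The complex $\pi_*\pi^*M=M\otimes_RS$ is a direct
  sum of copies of $M$. The functor $\Ext^i_X(G,-)$ commutes with this
  sum, because $\sExt^q(G,-)$ does and cohomology on a noetherian space
  commutes with direct sums. Hence
  \[
    \Ext^i_Y(\pi^*G,\pi^*M)\simeq\Ext^i_X(G,M\otimes_RS)
    \simeq\Ext^i_X(G,M)\otimes_RS,
  \]
  which is finitely generated. For general $F$ we use induction on $i$.
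  Since $M$ is bounded below, for $i\ll0$ the module in question
  vanishes for all $F$ at once. Now $\pi^*\pi_*F\to F$ is surjective and
  $\pi_*F$ is the union of its coherent subsheaves. So there is an exact
  sequence $0\to F'\to\pi^*G\to F\to0$ with $G\in\Coh(X)$ and
  $F'\in\Coh(Y)$. In the exact sequence
  \[
    \Ext^{i-1}_Y(F',\pi^*M)\to\Ext^i_Y(F,\pi^*M)\to
    \Ext^i_Y(\pi^*G,\pi^*M),
  \]
  the outer terms are finitely generated, by induction and by the first
  case. As $S$ is noetherian, the claim follows.

  Let $\gamma\colon U\to Y$ be given by the inclusion $U\subseteq X$ and
  the closed immersion $U\to\Spec S$. Since $Y\to\Spec S$ is separated,
  $\gamma$ is a closed immersion, so $\gamma_*\cO_U$ is coherent. The
  image of $\gamma$ lies in the affine open $\pi^{-1}(U)=\Spec T[t]$,
  where $t=(t_1,\dots,t_n)$, and is cut out there by the regular
  sequence $t_1-a_1,\dots,t_n-a_n$. The sheaves
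  $\sExt^q(\gamma_*\cO_U,\pi^*M)$ are supported on this image, so the
  global $\Ext$ may be computed on $\pi^{-1}(U)$:
  \[
    \Ext^{i+n}_Y(\gamma_*\cO_U,\pi^*M)\simeq
    \Ext^{i+n}_{T[t]}(T,T[t]\otimes_TL)\simeq
    \rH^{i+n}(K^\vee\otimes_TL).
  \]
  Here $K$ is the Koszul complex of the $t_j-a_j$ over $T[t]$, and
  $K^\vee$ is its $T[t]$-dual. By self-duality of $K$, there is a
  $T[t]$-linear quasi-isomorphism from $K^\vee$ to the module $T$ placed
  in degree $n$. Both are bounded complexes of free $T$-modules, so this
  remains a quasi-isomorphism after tensoring with $L$. We obtain
  \begin{equation}\label{E:graph}
    \Ext^{i+n}_Y(\gamma_*\cO_U,\pi^*M)\simeq\rH^i(L),
  \end{equation}
  where $t_j$ acts on the right-hand side as $a_j$. By the claim,
  $\rH^i(L)$ is finitely generated over $S$, and hence over $T$.
\end{proof}

\begin{remark}\label{R:non-noetherian}
  Although we do not need it, the same graph handles the non-noetherian
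  criterion \cite[Thm.~3.8]{Hal23} for schemes, if one grants compact
  generation. Let $X$ be separated and of finite type over any ring $R$,
  and let $M\in\D_{\qc}(X)$. On a quasi-compact separated scheme, the
  perfect complexes are the compact objects of $\D_{\qc}$ and generate
  it \cite[Thm.~3.1.1]{BB03}. As $\pi$ is affine, the $\pi^*P$ with $P$
  perfect generate $\D_{\qc}(Y)$. Their thick closure therefore contains
  every compact object \cite[Thm.~2.1]{Nee96}, and in particular
  $\gamma_*\cO_U$. By the computation leading to \eqref{E:graph},
  $\R\Gamma(U,M)$ lies in the thick subcategory of $\D(S)$ generated by
  the complexes $\RHom_X(P,M)\otimes_RS$. So if all $\RHom_X(P,M)$ are
  pseudo-coherent over $R$, then $M$ is pseudo-coherent relative to $R$;
  and if they are all bounded, then so is $M$.
\end{remark}

\appendix
\section{A lemma for $G$-spaces}\label{S:G}
We refer to \cite[\S9.1]{BGR84} for $G$-topologies. We call a ringed
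$G$-space \emph{locally ringed} if its stalks are local and it satisfies
the usual condition for sites \cite[Tag 04EU]{Stacks}:
\begin{itemize}
\item[(L)] for each admissible open $V$ and each $b\in\cO(V)$, there is
  an admissible covering of $V$ on each member of which $b$ or $1-b$ is
  invertible.
\end{itemize}
On a topological space, (L) follows from the condition on stalks. On a
rigid space, it holds because an affinoid is admissibly covered by the
rational domains $|b|\geq|1-b|$ and $|b|\leq|1-b|$.

No definition is spelled out in \cite{Hal23}. The proof there (see
\cite[Lem.~2.7]{Hal23}) uses the following property in place of (L):
\begin{itemize}
\item[(C)] if $V'\subseteq V$ are admissible opens containing
  $x\in\cX_0$, then $V'$ and $V-\{x\}$ cover $V$ admissibly.
\end{itemize}
We need (L) only in the next lemma, which we prove under either
assumption. So Theorem \ref{T:A} holds with either convention. Example
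\ref{E:convention} shows that it fails if neither is imposed.

\begin{lemma}\label{L:skyscraper}
  In the notation of \S\ref{S:proof}, let $\cE\in\Coh(\cX)$ be killed by
  $\fm_s$. Then $\rH^0(\cX,\cE)\to\cE_x$ is bijective and
  $\rH^p(\cX,\cE)=0$ for $p>0$.
\end{lemma}
\begin{proof}
  The sheaf $\cE$ is a sheaf of $k$-vector spaces. It vanishes on every
  admissible open that misses $x$, since such an open lies in
  $c^{-1}(X-\{s\})$. It suffices to show that $\cE(V)\to\cE_x$ is
  bijective for every admissible $V$ containing $x$. Indeed, $\cE$ is
  then the direct image of $\cE_x$ from the point $x$, and this direct
  image functor is exact and preserves injectives. Under (C), the
  bijectivity is immediate from the sheaf axiom. So assume (L).

  Let $e\in\cE(V)$ have zero germ at $x$. To show that $e=0$, we may
  pass to the members of an admissible covering and discard those that
  miss $x$. The annihilator of $e$ is of finite type and has stalk $B$,
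  so we may assume that $be=0$ for some $b\in\cO_{\cX}(V)$ whose value
  $b(x)\in k$ is nonzero. Choose a regular function $u$ on a
  neighborhood $U$ of $s$ with $u(s)b(x)=1$. After pulling back the
  covering $\{U,X-\{s\}\}$ and replacing $b$ by $ub$, we may assume that
  $b(x)=1$. By (L), we may assume that $b$ or $1-b$ is invertible on
  $V$. The latter vanishes at $x$, so $b$ is invertible and $e=0$.

  Now let $v\in\cE_x$. Cover $V$ admissibly by opens $V_\lambda$ on
  which $\cE$ is generated by sections. If $x\in V_\lambda$, the germs
  of these sections span $\cE_x$ over $k$, so $v$ lifts to
  $\cE(V_\lambda)$. On the other $V_\lambda$ take the zero section.
  These sections agree on overlaps by the injectivity just proved, so
  they glue to a lift of $v$.
\end{proof}

\begin{example}\label{E:convention}
  Let $R$ be a discrete valuation ring with fraction field $K$, and let
  $X=\Spec R$. Put $\cX=\{x,y,y_1,y_2\}$, $W_i=\{x,y,y_i\}$, and
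  $W=W_1\cap W_2$. The admissible opens are $\{x\}$, $W$, $W_1$, $W_2$,
  $\cX$, and these sets with $x$ removed. A covering of a nonempty $V$
  is admissible if each of $V\cap W_1$ and $V\cap W_2$ lies in one of
  its members.

  Let $P$ be the ring of sequences $(a_n)_{n\in\mathbf{Z}}$ in $R$ that
  take a constant value $a_\infty$ outside a finite set. Let
  $P_i\subseteq P$ be defined by $a_n=a_{n+1}$ for all
  $n\equiv i\pmod 2$. Let $\cO_{\cX}$ take the values $R$, $P$, $P_1$,
  $P_2$, $R$ on the five opens listed, and $K$ on the other nonempty
  ones. The restriction maps are given by inclusions and by
  $a\mapsto a_\infty$. The stalks are $R$ at $x$ and $K$ elsewhere, so
  they are local, and the evident map $\cX\to X$ satisfies \eqref{A:bij}
  and \eqref{A:flat}.

  Inside $W_i$ all coverings are trivial, all the rings are coherent,
  and all restriction maps are flat. So \eqref{A:coh} holds, and a
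  coherent sheaf $\cF$ is a pair of finitely presented $P_i$-modules
  $E_i$ with a common base change $E$ to $P$. The $E_i$ identify the
  fibers of $E$ at consecutive integers, and almost all of these fibers
  are isomorphic to the fiber $\cF_x$ at $\infty$. Hence all of them
  are, which gives \eqref{A:supp}. The complex $E_1\oplus E_2\to E$
  computes the cohomology of $\cF$. It surjects onto
  $\cF_x\oplus\cF_x\to\cF_x$, and the kernel is the cellular chain
  complex of the real line with coefficients in $\cF_x$. We get an exact
  sequence
  \[
    0\to\rH^0(\cX,\cF)\to\cF_x\to\cF_x\to\rH^1(\cX,\cF)\to0.
  \]
  This gives \eqref{A:fin}. It also gives $\rH^1(\cX,\cO_{\cX})\simeq R$,
  whereas $\rH^1(X,\cO_X)=0$.
\end{example}

\end{document}
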